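\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2pc}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Psh}{\operatorname{Psh}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Uniqueness of the pluricomplex Poisson kernel]{On the uniqueness of the pluricomplex Poisson kernel on domains of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pluricomplex Poisson kernel of any bounded strongly linearly convex domain is, up to a constant factor, the only plurisubharmonic function that vanishes on the boundary away from the pole and is harmonic on the complex geodesics ending at the pole. X.~Wang recently proved this for $C^{5,\alpha}$ boundaries; we need only the $C^2$ regularity that is part of the definition. We also prove a corresponding rigidity theorem on every bounded convex domain with $C^1$ boundary, with no condition on curvature or type. Finally, on every bounded strongly linearly convex domain we construct a continuum of solutions of the associated Monge--Amp\`ere equation with exactly the same nontangential asymptotics as the kernel, and we show that admissible asymptotics do single out the kernel among the solutions comparable to it.
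\end{abstract}

\maketitle

\section{Introduction}
The Poisson kernel of the disc is determined, up to a factor, by being harmonic, having constant sign, and vanishing at all boundary points but one. This paper is about how much of that uniqueness survives in $\C^{n+1}$, $n\ge1$.

Let $\Omega\subset\C^{n+1}$ be a bounded domain with $C^1$ boundary. We write $\delta$ for the distance to $\partial\Omega$, $\nu_q$ for the outer unit normal at $q\in\partial\Omega$, $\Pi_q$ for the affine complex tangent hyperplane at $q$, and $g(\cdot,w)$ for the pluricomplex Green function with pole $w$. The domain is \emph{strongly linearly convex} if it has a $C^2$ defining function whose real Hessian is positive definite on the complex tangent spaces. Its \emph{pluricomplex Poisson kernel} $P_{\Omega,p}$ at $p\in\partial\Omega$ is then the upper envelope of all $v\in\Psh(\Omega)$ such that
\begin{equation}\label{eq:family}
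 \limsup_{z\to x}v(z)\le0,\qquad
 \liminf_{t\to1^-}|v(\gamma(t))|(1-t)\ge2\Re\langle\gamma'(1),\nu_p\rangle^{-1}
\end{equation}
for all $x\in\partial\Omega\setminus\{p\}$ and all nontangential $C^1$ curves $\gamma$ in $\Omega$ ending at $\gamma(1)=p$. The kernel was introduced by Bracci, Patrizio and Trapani \cite{BP,BPT} on smooth strongly convex domains, and by Huang and Wang \cite{HW} on strongly linearly convex domains of class $C^3$. See \cite{BST} for strongly pseudoconvex domains and \cite{ABF} for convex domains of finite type. It solves
\begin{equation}\label{eq:MA}
\begin{cases}
 u\in\Psh(\Omega)\cap L^\infty_{\rm loc}(\Omega),\quad (dd^cu)^{n+1}=0,\\
 u(z)\to0\quad\text{as } z\to x\in\partial\Omega\setminus\{p\},\\
 u(z)\approx-|z-p|^{-1}\quad\text{as } z\to p\text{ nontangentially}.
\end{cases}
\end{equation}
Here nontangential approach means approach within a region $\{|z-p|<\alpha\delta(z)\}$, and the constants in $\approx$ may depend on $\alpha$.

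Let $\mathcal H_p(\Omega)$ be the cone of all $u\in\Psh(\Omega)$ that tend to $0$ at every point of $\partial\Omega\setminus\{p\}$ and are harmonic on every complex geodesic disc whose closure contains $p$. The following questions go back to \cite{BPT,HW}.

\begin{question}\label{Q:A}
Does $\mathcal H_p(\Omega)$ contain anything besides multiples of the kernel?
\end{question}

\begin{question}\label{Q:B}
What behavior at $p$ forces a solution of \eqref{eq:MA} to be the kernel?
\end{question}

On $C^\infty$ strongly convex domains, Bracci, Patrizio and Trapani \cite{BPT} showed that the $C^2$ elements of $\mathcal H_p(\Omega)$ are multiples of $P_{\Omega,p}$. Wang \cite[Theorem 1.1]{W26} removed the regularity assumption on the function, as they had conjectured, for strongly linearly convex domains with $C^{5,\alpha}$ boundary. That proof differentiates the family of geodesics ending at $p$, and the boundary regularity is used to make this family a $C^2$ foliation \cite{W24}. Our first result needs no extra regularity at all.

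\begin{theorem}\label{thm:1}
Let $\Omega\subset\C^{n+1}$ be a bounded strongly linearly convex domain, with boundary of class $C^2$, and let $p\in\partial\Omega$. Then
\[
 \mathcal H_p(\Omega)=\{cP_{\Omega,p}:c\ge0\}.
\]
\end{theorem}

The method does not require the geodesics to form a foliation, and so it also applies to convex domains with flat boundary points. On $C^1$ domains the normalization in \eqref{eq:family} can degenerate even in the plane, so we normalize at an interior point $o$ instead (compare \cite{Pol}). A \emph{Martin kernel at $p$} is a positive multiple of a locally uniform limit
\[
 \lim_{j\to\infty}\frac{g(\cdot,w_j)}{|g(o,w_j)|},\qquad w_j\to p.
\]
Let $\HH=\{\Re\zeta>0\}$. A \emph{leaf} of a Martin kernel $P$ is a holomorphic map $\psi:\HH\to\Omega$ with $P(\psi(\zeta))=-\Re\zeta$. On the domains considered here Martin kernels exist, leaves are complex geodesics, and every point lies on at least one leaf (Section \ref{sec:leaves}).

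\begin{theorem}\label{thm:2}
Let $\Omega\subset\C^{n+1}$ be a bounded convex domain with $C^1$ boundary, and let $P$ be a Martin kernel at $p\in\partial\Omega$.
\begin{enumerate}
\item If $u:\Omega\to(-\infty,0)$ is plurisubharmonic and $u/P$ is constant on each leaf of $P$, then $u/P$ is constant on $\Omega$.
\item If $P$ tends to $0$ at every point of $\partial\Omega\setminus\{p\}$, then every $u\in\mathcal H_p(\Omega)$ equals $cP$ for some $c\ge0$.
\item $P$ always tends to $0$ at every point of $\partial\Omega\setminus\Pi_p$. Thus \textup{(ii)} applies whenever $\Pi_p\cap\overline\Omega=\{p\}$, in particular at every $p$ if $\Omega$ is strictly convex.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) is clearly necessary for $P$ itself to lie in $\mathcal H_p(\Omega)$; we do not claim that it is sufficient. If $\Omega$ is convex of finite type, the kernel of Arosio, Bracci and Fiacchi vanishes on $\partial\Omega\setminus\{p\}$ and is, up to a factor, the only Martin kernel at $p$ \cite[Theorem 1.1 and Section 3]{ABF}. It therefore lies in $\mathcal H_p(\Omega)$, and (ii) characterizes it. We do not know whether (i) holds for convex domains with corners.

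As to Question \ref{Q:B}, a solution $u$ on a smooth strongly convex domain equals $P_{\Omega,p}$ if $u/P_{\Omega,p}\to1$ as $z\to p$ unrestrictedly \cite[Theorem 7.1]{BPT}; see \cite[Lemma 3.2]{Ng} for another criterion on the ball. Wang \cite[Theorem 1.2]{W26} found nonproportional solutions of \eqref{eq:MA} on the ball. In those examples $u/P_{\Omega,p}$ has no nontangential limit at $p$. We show that uniqueness fails on every strongly linearly convex domain, even when this limit is prescribed. It is restored by passing to the \emph{admissible regions}
\[
 \mathcal A_\alpha=\{z\in\Omega:|\langle p-z,\nu_p\rangle|<\alpha\delta(z)\},\qquad\alpha>1.
\]

\begin{theorem}\label{thm:3}
Let $\Omega$ and $p$ be as in Theorem \ref{thm:1}, and put $P=P_{\Omega,p}$.
\begin{enumerate}
\item For every $M>1$ there is a locally Lipschitz solution $u_M$ of \eqref{eq:MA} such that $MP\le u_M\le P$, $\sup_\Omega u_M/P=M$, and $u_M/P\to1$ as $z\to p$ nontangentially.
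\item If $u$ solves \eqref{eq:MA}, $u/P$ is bounded, and $u/P\to1$ as $z\to p$ within each $\mathcal A_\alpha$, then $u=P$.
\end{enumerate}
\end{theorem}

As in \cite{BPT,W26}, Question \ref{Q:A} reduces to showing that a quotient $\lambda=u/P$ which is constant on leaves has zero differential. We do this without varying geodesics. Harnack's inequality shows that $\lambda$ cannot drop in a polynomially thin tube around the end of a leaf. We then bend the leaf, keeping its end inside the tube, so that it passes through a given point at distance $r$. The bent disc need not be a geodesic, but it stays in $\Omega$ once a strip of width $o(r)$ is removed from $\HH$. The Phragm\'en--Lindel\"of principle on this disc shows that $\lambda$ drops by at most $o(r)$.

Section \ref{sec:leaves} carries out this argument for both classes of domains. Section \ref{sec:1} proves Theorem \ref{thm:1}. Section \ref{sec:2} supplies the further step needed when the boundary has flat parts and proves Theorem \ref{thm:2}. Theorem \ref{thm:3} is proved in Section \ref{sec:3}.

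\section{Leaves and their deformations}\label{sec:leaves}
In this section $\Omega$ is bounded, and is either strongly linearly convex or convex with $C^1$ boundary. Complex geodesics are parametrized by $\HH$.

\subsection{Preliminaries}
Let $k$ be the Kobayashi distance of $\Omega$, normalized so that $k_\HH(1,t)=\frac12|\log t|$ for $t>0$. We use the elementary facts
\begin{gather}
 \max\Big\{\frac{\Re\zeta}{\Re\eta},\frac{|\zeta|}{|\eta|}\Big\}\le e^{2k_\HH(\zeta,\eta)},\qquad
 e^{2k_\HH(1,\zeta)}\le\frac{|\zeta+1|^2}{\Re\zeta},\label{eq:harnack}\\
 e^{2k_\HH(1,\eta)-2k_\HH(\zeta,\eta)}\to\Re\zeta\quad\text{locally uniformly in $\zeta$ as }\eta\to\infty,\label{eq:horo}\\
 k(z,z')\le2|z-z'|/\delta(z)\quad\text{if }|z-z'|\le\delta(z)/2.\label{eq:upper}
\end{gather}

For $q\in\partial\Omega$ put $a_q(z)=\langle q-z,\nu_q\rangle$. Then $\Pi_q=\{a_q=0\}$ is the only complex hyperplane through $q$ that misses $\Omega$. In the convex case $\Re a_q>0$ on $\Omega$. In the strongly linearly convex case $\Pi_q\cap\overline\Omega=\{q\}$ (see \cite{APS,KW}), so Taylor's formula and compactness give
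\begin{equation}\label{eq:slc}
 \Re a_q(z)+C|a_q(z)|^2\ge C^{-1}|z-q|^2,\qquad z\in\overline\Omega,\ q\in\partial\Omega.
\end{equation}
In both cases there is therefore $C_0\ge0$ such that all the functions
\[
 \ell_q=(a_q^{-1}+C_0)^{-1}
\]
map $\Omega$ into $\HH$. If $q$ is a boundary point nearest to $z$, then $a_q(z)=\delta(z)$, and \eqref{eq:harnack} gives
\[
 \delta(z)\ge\ell_q(z)\ge e^{-2k(o,z)}\Re\ell_q(o)\gtrsim e^{-2k(o,z)}.
\]
Hence $k$-bounded sets are relatively compact. Moreover, for each compact $K\subset\Omega$ there is $c_K>0$ such that every holomorphic $\psi:\HH\to\Omega$ with $\psi(1)\in K$ satisfies
\begin{equation}\label{eq:hopf}
 \delta(\psi(\zeta))\ge c_K\frac{\Re\zeta}{|\zeta+1|^2}.
\end{equation}

A \emph{Lempert pair} $(\psi,\rho)$ consists of holomorphic maps $\psi:\HH\to\Omega$ and $\rho:\Omega\to\HH$ such that $\rho\circ\psi={\rm id}$ and each fibre $\rho^{-1}(\zeta)$ is the intersection of $\Omega$ with a complex hyperplane $H_\zeta$. Necessarily $H_\zeta=\psi(\zeta)+\ker d\rho_{\psi(\zeta)}$.

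A locally uniform limit $(\psi,\rho)$ of Lempert pairs $(\psi_j,\rho_j)$, with values in $\Omega$ and $\HH$, is again a Lempert pair. Indeed, $H^j_\zeta\to H_\zeta$ locally uniformly in $\zeta$. So $z\in H^j_{\rho_j(z)}$ gives $z\in H_{\rho(z)}$, while a point of $\Omega\cap H_\zeta$ is a limit of points where $\rho_j=\zeta$.

From Lempert's theory we need only this statement: \emph{any two points of $\Omega$ lie in $\psi(\HH)$ for some Lempert pair $(\psi,\rho)$}. For smooth strongly convex domains see \cite{L81,L82}; the convex case follows by exhaustion and the limit argument just given. For strongly linearly convex domains see \cite{L84} and, for $C^2$ boundaries, \cite{KW}. It follows that $k$ equals the Carath\'eodory distance and that $g=\log\tanh k$. It also follows that a holomorphic disc preserving the distance between two distinct points is a complex geodesic and has a holomorphic left inverse.

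Since $\log\tanh k\sim-2e^{-2k}$, the Martin kernels at $p$ are the limits
\begin{equation}\label{eq:martin}
 P=-\lim_{j\to\infty}T_je^{-2k(\cdot,w_j)},\qquad T_j=ce^{2k(o,w_j)},\quad c>0,\quad w_j\to p.
\end{equation}
They exist by the Arzel\`a--Ascoli theorem. They are negative, continuous and plurisubharmonic, they satisfy $(dd^cP)^{n+1}=0$, and
\begin{equation}\label{eq:lip}
 |\log(P(z)/P(z'))|\le2k(z,z').
\end{equation}
By \eqref{eq:lip}, each leaf preserves the distance between $1$ and $2$, so it is a complex geodesic. We fix a Martin kernel $P$, and call a Lempert pair $(\psi,\rho)$ \emph{supporting} if $\psi$ is a leaf and $|P|\le\Re\rho$ on $\Omega$. The next lemma is a version of Busemann's construction of asymptotic rays.

\begin{lemma}\label{lem:exist}
For each $z\in\Omega$ there is a supporting pair with $\psi(|P(z)|)=z$.
\end{lemma}

\begin{proof}
Put $x_j=T_je^{-2k(z,w_j)}$, so that $x_j\to|P(z)|$. Choose Lempert pairs with $\psi_j(x_j)=z$ and $\psi_j(T_j)=w_j$. A subsequence converges to a Lempert pair $(\psi,\rho)$. For $y\in\Omega$,
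\[
 T_je^{-2k(y,w_j)}\le T_je^{-2k_\HH(\rho_j(y),T_j)},
\]
with equality on $\psi_j(\HH)$. Let $j\to\infty$ and use \eqref{eq:horo}.
\end{proof}

We also recall the classical Phragm\'en--Lindel\"of principle (cf.\ \cite[Lemma 5.2]{BPT}).

\begin{lemma}\label{lem:PL}
If $v\le0$ is subharmonic on $\HH$ and $\limsup_{t\to+\infty}v(t)/t\le-a<0$, then $v(\zeta)\le-a\Re\zeta$.
\end{lemma}

\begin{proof}
For $0<a'<a$, the function $v+a'\Re\zeta$ grows at most linearly and is bounded above on the positive axis. It is therefore bounded above in both quadrants, and hence nonpositive on $\HH$.
\end{proof}

\subsection{Nearby leaves}
We call a holomorphic map $\tilde\psi:\HH\to\C^{n+1}$ \emph{parallel} to a Lempert pair $(\psi,\rho)$ if $\tilde\psi(\zeta)\in H_\zeta$ for all $\zeta$.

\begin{lemma}\label{lem:parallel}
Let $\tilde\psi:\HH\to\overline\Omega$ be parallel to $(\psi,\rho)$. Then $\tilde\psi(\HH)\subset\Omega$. If $\Omega$ is strongly linearly convex, then $\tilde\psi=\psi$.
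\end{lemma}

\begin{proof}
Let $\zeta_j$ leave every compact subset of $\HH$. Passing to a subsequence, assume that $\psi(\zeta_j)\to x$, $\tilde\psi(\zeta_j)\to y$ and $H_{\zeta_j}\to H$. If $H$ met $\Omega$, there would be points $z_j\in H_{\zeta_j}$ converging in $\Omega$, and $\zeta_j=\rho(z_j)$ would converge in $\HH$. So $H$ misses $\Omega$. Hence $x,y\in\partial\Omega$ and $\Pi_x=H=\Pi_y$.

In the strongly linearly convex case this forces $x=y$, and the maximum principle gives $\tilde\psi=\psi$. In the convex case, suppose that $\tilde\psi$ takes a value $q\in\partial\Omega$. As $\Re a_q\circ\tilde\psi\ge0$, we get $a_q\circ\tilde\psi\equiv0$. Then $y\in\Pi_q$, so $\Pi_q=\Pi_y\ni x$. The maximum principle now gives $a_q\circ\psi\equiv0$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $(\psi,\rho)$ be a supporting pair. Let $t_j\to+\infty$, let $z_j\in\Omega$ satisfy $|z_j-\psi(t_j)|=O(t_j^{-4})$, and let $\psi_j$ be leaves with $\psi_j(|P(z_j)|)=z_j$. Then a subsequence of $(\psi_j)$ converges locally uniformly to a leaf parallel to $(\psi,\rho)$.
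\end{lemma}

\begin{proof}
By \eqref{eq:upper} and \eqref{eq:hopf}, $k(z_j,\psi(t_j))=O(t_j^{-3})$. Hence both $x_j=|P(z_j)|$ and $\rho(z_j)$ equal $t_j+O(t_j^{-2})$. The functions
\[
 h_j(\zeta)=\rho(\psi_j(\zeta))-\zeta
\]
have nonnegative real part, because $|P|\le\Re\rho$, and $h_j(x_j)=O(t_j^{-2})$. Each $h_j$ is constant or maps $\HH$ into $\HH$. So \eqref{eq:harnack} gives, locally uniformly in $\zeta$,
\[
 |h_j(\zeta)|\le e^{2k_\HH(\zeta,x_j)}|h_j(x_j)|=O(t_j^{-1}).
\]
A subsequence of $(\psi_j)$ converges to some $\tilde\psi:\HH\to\overline\Omega$. Since $\psi_j(\zeta)\in H_{\zeta+h_j(\zeta)}$, this map is parallel to $(\psi,\rho)$. By Lemma \ref{lem:parallel} it has values in $\Omega$, and so it is a leaf.
\end{proof}

\subsection{Bending a leaf}
In this subsection $u:\Omega\to(-\infty,0)$ is plurisubharmonic, and $\lambda=u/P$ takes a constant value $\lambda(\psi)$ on each leaf $\psi$. Note that $\lambda$ is positive and lower semicontinuous.

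\begin{lemma}\label{lem:bend}
For each compact $K\subset\Omega$ and each $\eps>0$ there is $r_0>0$ with the following property. Let $(\psi,\rho)$ be a supporting pair with $\psi(1)\in K$, let $0<r<r_0$, and let $f$ be parallel to $(\psi,\rho)$ with
\[
 |f(\zeta)-\psi(\zeta)|\le r|\zeta+1|^{-2},\qquad\zeta\in\HH.
\]
Then $f(\zeta)\in\Omega$ for $\Re\zeta>\eps r$. If moreover $\liminf_{t\to+\infty}\lambda(f(t))\ge\lambda(\psi)$, then
\begin{equation}\label{eq:drop}
 \lambda(f(\zeta))\ge\lambda(\psi)\Big(1-\frac{\eps r}{\Re\zeta}\Big),\qquad\Re\zeta>\eps r.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the first assertion fails for data $(\psi_j,\rho_j)$, $f_j$, $r_j\to0$ at points $\zeta_j$ with $\Re\zeta_j>\eps r_j$. Put $z_j=\psi_j(\zeta_j)$ and $X_j=f_j(\zeta_j)-z_j$. Since $z_j+X_j\notin\Omega$, \eqref{eq:hopf} gives
\begin{equation}\label{eq:X}
 \delta(z_j)\le|X_j|\le\min\{r_j,\ \delta(z_j)/(\eps c_K)\}.
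\end{equation}
We may assume that $z_j\to q\in\partial\Omega$ and that the hyperplanes $H_j\supset\rho_j^{-1}(\zeta_j)$ converge to a hyperplane $H\ni q$. If $H$ met $\Omega$, there would be points $y_j\in H_j$ converging in $\Omega$. Then
\[
 k(z_j,\psi_j(1))\le k_\HH(\zeta_j,1)=k_\HH\big(\rho_j(y_j),\rho_j(\psi_j(1))\big)\le k(y_j,\psi_j(1))
\]
would stay bounded, which is impossible. Thus $H=\Pi_q$.

Let $\Phi$ be a $C^1$ defining function of $\Omega$. As $X_j$ is tangent to $H_j$, we have $d\Phi_q(X_j)=o(|X_j|)$. Hence, for some $c>0$,
\[
 \Phi(z_j+X_j)=\Phi(z_j)+o(|X_j|)\le-c\,\delta(z_j)+o(|X_j|).
\]
By \eqref{eq:X} this is negative for large $j$, a contradiction.

For the second assertion, \eqref{eq:upper} and \eqref{eq:hopf} give $k(f(t),\psi(t))\to0$, so $P(f(t))/t\to-1$. Therefore $\limsup u(f(t))/t\le-\lambda(\psi)$. Lemma \ref{lem:PL}, on the half-plane $\Re\zeta>\eps r$, yields
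\[
 u(f(\zeta))\le-\lambda(\psi)(\Re\zeta-\eps r).
\]
Since $|P(f(\zeta))|\le\Re\rho(f(\zeta))=\Re\zeta$, this implies \eqref{eq:drop}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $\lambda(\tilde\psi)=\lambda(\psi)$ whenever $\tilde\psi$ is a leaf parallel to a supporting pair $(\psi,\rho)$. Then $\lambda$ is constant.
\end{proposition}

\begin{proof}
Let $(\psi,\rho)$ be a supporting pair. In Lemma \ref{lem:tube} we have $\lambda(z_j)=\lambda(\psi_j(1))$. So that lemma, the hypothesis and lower semicontinuity show that
\begin{equation}\label{eq:tube}
 \liminf_{t\to+\infty}\lambda(z_t)\ge\lambda(\psi)\quad\text{whenever}\quad|z_t-\psi(t)|=O(t^{-4}).
\end{equation}

Fix a closed ball $B\subset\Omega$ and distinct points $y,z\in B$. The constants below may depend on $B$ but not on $y,z$. Take a supporting pair with $\psi(|P(y)|)=y$. Then $\psi(1)$ lies in a fixed compact set $K\subset\Omega$, and $\eta=\rho(z)$ lies in a fixed compact subset of $\HH$. Put
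\[
 X=z-\psi(\eta),\qquad Y=\psi'(\eta),\qquad\xi_\zeta=d\rho_{\psi(\zeta)}.
\]
Then $\xi_\eta(X)=0$ and $\xi_\eta(Y)=1$. Since $\psi(\rho(y))=y$, Cauchy's estimates give $|X|\lesssim|z-y|$ and $|Y|\lesssim1$. The Schwarz lemma and \eqref{eq:hopf} give
\[
 \|\xi_\zeta\|\le2\Re\zeta/\delta(\psi(\zeta))\lesssim|\zeta+1|^2.
\]
Consider the holomorphic map
\[
 f(\zeta)=\psi(\zeta)+\Big(\frac{\eta+1}{\zeta+1}\Big)^6\big(\xi_\zeta(Y)X-\xi_\zeta(X)Y\big).
\]
It is parallel to $(\psi,\rho)$, it satisfies $f(\eta)=z$, and
\[
 |f(\zeta)-\psi(\zeta)|\lesssim|z-y|\,|\zeta+1|^{-4}.
\]
By \eqref{eq:tube}, we may apply \eqref{eq:drop} at $\zeta=\eta$. Thus for each $\eps>0$,
\[
 \lambda(z)\ge\lambda(y)(1-C\eps|z-y|)
\]
as soon as $|z-y|$ is less than a number depending only on $B$ and $\eps$. Exchanging $y$ and $z$, we see that $\log\lambda$ is differentiable with zero differential in the interior of $B$. Hence $\lambda$ is constant on $\Omega$.
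\end{proof}

\subsection{The cone $\mathcal H_p(\Omega)$}
Every point of $\Omega$ lies on a complex line that misses $p$. By the maximum principle on such lines, a plurisubharmonic function with nonpositive upper limits on $\partial\Omega\setminus\{p\}$ is nonpositive. In particular, nonzero elements of $\mathcal H_p(\Omega)$ are negative. The following reduction is the one used in \cite{BPT}.

\begin{lemma}\label{lem:reduce}
Suppose that $P$ tends to $0$ on $\partial\Omega\setminus\{p\}$. Then $\psi(t)\to p$ as $t\to+\infty$, for every leaf $\psi$. Suppose also that no leaf has $p$ as a cluster value at a point of $i\mathbb R$. Then, for each nonzero $u\in\mathcal H_p(\Omega)$, the quotient $u/P$ is a finite positive constant on every leaf.
\end{lemma}

\begin{proof}
The first claim holds because $P(\psi(t))=-t$. Hence $u\circ\psi$ is negative and harmonic. As $\psi$ is proper, $u\circ\psi$ tends to $0$ at every point of $i\mathbb R$. By Herglotz's theorem it is a multiple of $\Re\zeta$.
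\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}
Let $\Omega$ be strongly linearly convex. It remains to show that $P_{\Omega,p}$ has its usual properties when $\partial\Omega$ is only $C^2$. For convex domains this is done in \cite{ABF}, from which we borrow the idea of comparing geodesics with the inner normal.

Choose orthonormal affine coordinates $z=(z_0,z')$, $z'=(z_1,\dots,z_n)$, with $p=0$ and $a_p(z)=z_0$. Put $\tau=2/z_0$ and $\omega=z'/z_0$. The inner ball at $p$ and \eqref{eq:slc} give $A\ge1$ such that
\begin{equation}\label{eq:balls}
 \{\Re\tau>A(1+|\omega|^2)\}\subset\Omega\subset\{\Re\tau+A>(1+|\omega|^2)/A\}.
\end{equation}
Let $p_s=p-(2/s)\nu_p$, the point where $(\tau,\omega)=(s,0)$. For large $s$, $\Omega$ contains the product $\{|\tau-s|<s/2,\ |\omega|^2<s/(4A)\}$. Hence, as $s\to+\infty$,
\begin{equation}\label{eq:asym}
 k(y_s,p_s)\to0\quad\text{if}\quad\tau(y_s)/s\to1\ \text{ and }\ |\omega(y_s)|^2/s\to0.
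\end{equation}
Also, for every holomorphic $\psi:\HH\to\Omega$, as $t\to+\infty$,
\begin{equation}\label{eq:H2}
 |\omega(\psi(t))|^2=o(t),\qquad\tau(\psi(t))/t\to\sigma\in[0,\infty).
\end{equation}
Indeed, $|\omega\circ\psi|^2$ has a harmonic majorant by \eqref{eq:balls}, and a function $F$ in the Hardy space $H^2$ of the disc satisfies $(1-r)|F(r)|^2\to0$. The second statement is the Julia--Wolff--Carath\'eodory theorem for $\tau\circ\psi+A$.

\begin{proposition}\label{prop:kernel}
The function $P=P_{\Omega,p}$ has the following properties.
\begin{enumerate}
\item $P=-\lim_{s\to+\infty}se^{-2k(\cdot,p_s)}$. It is a Martin kernel at $p$, and
\begin{equation}\label{eq:sandwich}
 -\Re\tau-A\le P\le-\Re\tau+A(1+|\omega|^2).
\end{equation}
\item $|P(z)|\lesssim\delta(z)/|z_0|^2$ on $\Omega$.
\item If $\psi$ is a complex geodesic and $\psi(\zeta_j)\to p$ for some $\zeta_j\to\infty$, then $P(\psi(\zeta))=-\sigma\Re\zeta$ with $\sigma>0$.
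\end{enumerate}
In particular, $P$ solves \eqref{eq:MA} and belongs to $\mathcal H_p(\Omega)$.
\end{proposition}

\begin{proof}
(i) Put $Q_s=-se^{-2k(\cdot,p_s)}$. The map $\tau+A:\Omega\to\HH$ and \eqref{eq:horo} give $\liminf Q_s\ge-\Re\tau-A$. The half-planes
\[
 \{\omega={\rm const},\ \Re\tau>A(1+|\omega|^2)\}\subset\Omega,
\]
together with \eqref{eq:asym}, give $\limsup Q_s\le-\Re\tau+A(1+|\omega|^2)$. So every sequence $s_j\to\infty$ has a subsequence along which $Q_s$ converges to a Martin kernel $Q$ obeying \eqref{eq:sandwich}. It suffices to prove that $Q=P_{\Omega,p}$.

Since $\omega$ is bounded on nontangential curves, $Q$ satisfies \eqref{eq:family}, and so $Q\le P_{\Omega,p}$. Conversely, let $v$ satisfy \eqref{eq:family}. Then $v\le0$, and $\limsup v/\tau\le-1$ as $\tau\to+\infty$ with $\omega$ fixed. Lemma \ref{lem:PL} on the half-planes above gives
\[
 v\le-\Re\tau+A(1+|\omega|^2)\le Q+A(2+|\omega|^2)\quad\text{on }\Omega,
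\]
the first inequality being trivial outside these half-planes. If $\psi$ is a leaf of $Q$, then $v(\psi(t))\le-t+o(t)$ by \eqref{eq:H2}, so $v\circ\psi\le Q\circ\psi$ by Lemma \ref{lem:PL}. The leaves cover $\Omega$, so $v\le Q$.

(ii) Let $q$ be a boundary point nearest to $z$, let $x=|P(z)|$, and let $\psi$ be a leaf with $\psi(x)=z$. For $T\ge x$ put $y=\psi(T)$. By \eqref{eq:harnack} and \eqref{eq:sandwich},
\[
 |a_q(y)|\lesssim|\ell_q(y)|\le\delta(z)T/x,\qquad|a_p(y)|\lesssim1/T.
\]
Now
\[
 z_0=a_p(y)+\delta(z)-a_q(y)+\langle y-z,\nu_p-\nu_q\rangle.
\]
As the normal is Lipschitz, the last term is $O(\delta(z)^2+|y-q|^2+|y-p|^2)$. By \eqref{eq:slc} this is $O(\delta(z)+|a_q(y)|+|a_p(y)|)$. Therefore
\[
 |z_0|\le C\big(1/T+\delta(z)T/x\big).
\]
By \eqref{eq:sandwich} we may assume $C$ so large that $x\le C/|z_0|$. The choice $T=2C/|z_0|$ proves (ii).

(iii) Let $q_j$ be a boundary point nearest to $y_j=\psi(\zeta_j)$, and put $b_j=1/\ell_{q_j}(y_j)=1/\delta(y_j)+C_0$. The uniform inner ball condition gives the standard bound $e^{2k(\psi(1),y_j)}\lesssim1/\delta(y_j)\le b_j$ (see \cite[Section 2.3]{Ab}). Since $\psi$ is an isometry and $1/\ell_{q_j}$ maps $\Omega$ into $\HH$,
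\[
 e^{2k_\HH(1,\zeta_j)-2k_\HH(\zeta,\zeta_j)}\lesssim b_j\exp\big(-2k_\HH(1/\ell_{q_j}(\psi(\zeta)),b_j)\big).
\]
By \eqref{eq:horo}, in the limit $\Re\zeta\lesssim\frac12\Re\tau(\psi(\zeta))+C_0$. So $\sigma>0$ in \eqref{eq:H2}, and $k(\psi(t),p_{\sigma t})\to0$ by \eqref{eq:asym}. Now (i) gives
\[
 P(\psi(\zeta))=-\lim_{t\to+\infty}\sigma te^{-2k_\HH(\zeta,t)}=-\sigma\Re\zeta.
\]

Finally, (ii) gives the boundary values of $P$. In a nontangential region near $p$, $\omega$ is bounded and $\Re\tau\approx|z|^{-1}$, so $P$ solves \eqref{eq:MA}. Every geodesic disc whose closure contains $p$ can be parametrized as in (iii), so $P\in\mathcal H_p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
One inclusion has just been proved. Suppose that a leaf $\psi$ of $P=P_{\Omega,p}$ has the cluster value $p$ at $ib\in i\mathbb R$. Proposition \ref{prop:kernel}(iii), applied to $\psi(ib+1/\zeta)$, gives $\Re(1/\zeta)\equiv\sigma\Re\zeta$, which is absurd. So Lemma \ref{lem:reduce} applies: for nonzero $u\in\mathcal H_p(\Omega)$, the quotient $u/P$ is constant on each leaf. By Lemma \ref{lem:parallel} the hypothesis of Proposition \ref{prop:rigid} holds trivially. Hence $u/P$ is constant.
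\end{proof}

\begin{remark}
Harmonicity on a dense family of geodesics would not suffice. Take supporting pairs $(\psi_j,\rho_j)$ whose leaves have dense union, and a point $z^*$ outside this union. Put $\phi_j(z)=\log(|z-\psi_j(\rho_j(z))|/\operatorname{diam}\Omega)$. If the $\eps_j>0$ are small enough, then $\max\{2P,P+\sum\eps_j\phi_j\}$ equals $2P$ on all these leaves but not at $z^*$.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}
Now $\Omega$ is convex with $C^1$ boundary. Its Kobayashi balls are convex \cite[Section 2.3]{Ab}. In particular,
\begin{equation}\label{eq:contract}
 k((1-s)z+sw,w)\le k(z,w),\qquad0\le s\le1,
\end{equation}
and by \eqref{eq:martin} all sublevel sets of $P$ are convex. We also use the following observation, familiar from the Lindel\"of principle. If $m\in\partial\Omega$ and $\langle X,\nu_m\rangle=\langle Y,\nu_m\rangle$ has negative real part, then
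\begin{equation}\label{eq:lindelof}
 k(m+\eps X,m+\eps Y)\to0\quad\text{as }\eps\to0^+.
\end{equation}
Indeed, for every $R$ the disc $\{m+\eps(X+\zeta(Y-X)):|\zeta|<R\}$ lies in $\Omega$ when $\eps$ is small.

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) Parallel leaves may now be distinct, so we must verify the hypothesis of Proposition \ref{prop:rigid}. Let $\tilde\psi$ be a leaf parallel to a supporting pair $(\psi,\rho)$, and put
\[
 \psi_s=(1-s)\psi+s\tilde\psi,\qquad0\le s\le1.
\]
Then $\psi_s(\zeta)\in\Omega\cap H_\zeta$, so $\rho\circ\psi_s={\rm id}$ and $P(\psi_s(\zeta))\ge-\Re\zeta$. The reverse inequality follows from the convexity of the sublevel sets. Thus each $(\psi_s,\rho)$ is a supporting pair. The points $\psi_s(1)$ form a compact set, and $\mu(s)=\lambda(\psi_s(1))$ is lower semicontinuous.

For distinct $s,s'\in[0,1]$ consider
\[
 f(\zeta)=\psi_s(\zeta)+\frac{4(s'-s)}{(\zeta+1)^2}\big(\tilde\psi(\zeta)-\psi(\zeta)\big).
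\]
This map is parallel to $(\psi_s,\rho)$, and $f(1)=\psi_{s'}(1)$. For real $t\ge1$ we have $f(t)=\psi_{s(t)}(t)$, where $s(t)=s+4(s'-s)/(t+1)^2$ lies in $[0,1]$ and tends to $s$. Hence $\liminf\lambda(f(t))\ge\mu(s)$. Lemma \ref{lem:bend}, with $r=4|s'-s|\operatorname{diam}\Omega$, gives
\[
 \mu(s')\ge\mu(s)\big(1-o(|s'-s|)\big)
\]
uniformly in $s$ and $s'$. By symmetry $\mu$ is constant. So $\lambda(\tilde\psi)=\lambda(\psi)$, as required.

(ii) By (i) and Lemma \ref{lem:reduce}, it suffices to show that a leaf $\psi$ cannot have the cluster value $p$ at a point of $i\mathbb R$. Suppose that it does. After a translation, $\psi(\zeta)\to p$ along a sequence $\zeta\to0$, and also as $\zeta\to+\infty$. Let $\rho$ be a left inverse of $\psi$. For $t>0$ and $0\le s<1$, \eqref{eq:contract} gives
\[
 k_\HH\big(\rho((1-s)\psi(t)+s\psi(\zeta)),\zeta\big)\le k_\HH(t,\zeta).
\]
Pass to the two limits, using \eqref{eq:horo} and the isometry $\zeta\mapsto1/\zeta$. We find that $\eta=\rho((1-s)\psi(t)+sp)$ satisfies $\Re\eta\ge t$ and $\Re(1/\eta)\ge1/t$. Hence $\eta=t$.

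By the identity theorem, $\rho\equiv t$ on $\Omega\cap L_t$, where $L_t$ is the complex line through $p$ and $\psi(t)$. Let $X_t$ be the direction vector of $L_t$ with $\langle X_t,\nu_p\rangle=-1$. Then $k(p+\eps X_1,p+\eps X_2)\ge k_\HH(1,2)$ for small $\eps>0$, contradicting \eqref{eq:lindelof}.

(iii) The sets $E_T=\{P<-T\}$ are nonempty, open and convex, so $Z=\bigcap_{T>0}\overline{E_T}$ is a convex subset of $\partial\Omega$. By \eqref{eq:martin} and \eqref{eq:contract}, $P((1-s)z+sp)\le P(z)$ for $0\le s<1$. Hence $p\in Z$.

We claim that $Z\subset\Pi_p$. Otherwise take $q\in Z\setminus\Pi_p$. The complex line $L$ through $p$ and $q$ meets $\Omega$ in a planar convex domain whose boundary contains the segment $[p,q]\subset Z$. Let $(\psi,\rho)$ be a supporting pair. By Fatou's theorem, $\rho|_{L\cap\Omega}$ has a finite nontangential limit $b$ at some interior point $m$ of this segment. By \eqref{eq:lindelof}, with $Y$ tangent to $L$, we get $\rho(m+\eps(z-m))\to b$ for every $z\in\Omega$. If $z\in E_T$, these points lie in $E_T$, where $\Re\rho>T$. So $\Re b\ge T$ for all $T$, a contradiction.

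Now suppose that $z_j\to x\in\partial\Omega$ and $\inf_j|P(z_j)|>0$. Let $q_j$ be a boundary point nearest to $z_j$, let $\psi_j$ be a leaf with $\psi_j(|P(z_j)|)=z_j$, and put
\[
 y_j=\psi_j\big(|P(z_j)|\,\delta(z_j)^{-1/2}\big).
\]
Then $P(y_j)\to-\infty$, and $|a_{q_j}(y_j)|\le\delta(z_j)^{1/2}$ for large $j$ by \eqref{eq:harnack}. So any cluster point $y$ of $(y_j)$ lies in $Z\cap\Pi_x$. Both $\Pi_x$ and $\Pi_p$ pass through $y\in\partial\Omega$ and miss $\Omega$. They therefore coincide, and $x\in\Pi_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}
We use the notation of Section \ref{sec:1}.

\subsection{Nonuniqueness}
We lower $P$ along a cusp that reaches $p$ tangentially, and then take the least maximal majorant, in the manner of Cegrell \cite{Ce}. Let $F=\kappa(z_1^3-z_0^2)$, with $\kappa>0$ so small that $|F|<1$ on $\Omega$, and put
\[
 v_0=\max\{MP,\ P+\log|F|\}.
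\]
Let $\mathcal F$ be the family of all $v\in\Psh(\Omega)$ such that $v\le v_0$ outside some compact subset of $\Omega$, and put $u_M=\sup\mathcal F$. Since $P$ is maximal,
\begin{equation}\label{eq:uM}
 MP\le v_0\le u_M\le P.
\end{equation}

\begin{lemma}\label{lem:uM}
The function $u_M$ is locally Lipschitz and plurisubharmonic, and it satisfies $(dd^cu_M)^{n+1}=0$.
\end{lemma}

\begin{proof}
We adapt Walsh's translation argument \cite{Wa}. Put $h=z_0^2e^{-(M-1)(\tau+A)}$. By Proposition \ref{prop:kernel}, there is $C_1$ such that
\[
 |h|\le C_1\delta/(2|P|),\qquad|h|\le C_1e^{(M-1)P}.
\]
For $X\in\C^{n+1}\setminus\{0\}$ put $\eps=C_1|X|$, $S(z)=z+h(z)X$ and $E=\{P<-\eps\}$. Then $S(E)\subset\Omega$, and $k(z,S(z))\le\eps/|P(z)|\le1$ on $E$ by \eqref{eq:upper}. Using \eqref{eq:lip}, we get on $E$
\[
 |P\circ S-P|\le7\eps,\qquad|F\circ S-F|\lesssim\eps e^{(M-1)P}.
\]
Since $v_0=P+\log\max\{e^{(M-1)P},|F|\}$, it follows that $v_0\circ S\le v_0+C_2\eps$ on $E$. Here $C_2$ is independent of $X$, and we take $C_2\ge2M$.

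Given $v\in\mathcal F$, define $\tilde v=\max\{v_0,v\circ S-C_2\eps\}$ on $E$ and $\tilde v=v_0$ elsewhere. As $v\le0$, we have $\tilde v=v_0$ on $\{P>-2\eps\}$, so $\tilde v$ is plurisubharmonic. As $S$ moves points of $E$ by a bounded Kobayashi distance, $\tilde v=v_0$ outside a compact set. Thus $\tilde v\le u_M$. Taking the supremum over $v$ gives
\[
 u_M(z+h(z)X)\le u_M(z)+C_1C_2|X|\quad\text{whenever }C_1|X|<|P(z)|.
\]
Since $h$ has no zeros in $\Omega$, $u_M$ is locally Lipschitz, and hence plurisubharmonic.

By Choquet's lemma, some increasing sequence $v_j\in\mathcal F$ with $v_j\ge v_0$ converges almost everywhere to $u_M$. Balayage in a ball $B\Subset\Omega$ keeps these functions in $\mathcal F$, so we may assume that $(dd^cv_j)^{n+1}=0$ on $B$. The monotone convergence theorem of Bedford and Taylor \cite{BT} gives $(dd^cu_M)^{n+1}=0$ on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}\textup{(i)}]
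By \eqref{eq:uM} and Lemma \ref{lem:uM}, $u_M$ solves \eqref{eq:MA}. In a nontangential region near $p$ we have $|z_0|\approx|z|$, hence $|F|\approx|z|^2$ and $\log|F|=o(|P|)$. Since $P+\log|F|\le u_M\le P$, the quotient $u_M/P$ tends to $1$ nontangentially.

For $R>0$ and $\zeta\in\HH$ put, with principal branches,
\[
 \theta(\zeta)=\zeta+R(\zeta+1)^{2/3},\qquad\gamma=\big(2/\theta,\ (2/\theta)^{2/3},\ 0,\dots,0\big).
\]
Along $\gamma$ we have $F=0$, $\tau=\theta$, and
\[
 \Re\tau>\tfrac R2|\zeta+1|^{2/3},\qquad1+|\omega|^2\le\big(1+(1+R)^{2/3}\big)|\zeta+1|^{2/3}.
\]
Fix $R$ large. Then $\gamma(\HH)\subset\Omega$ by \eqref{eq:balls}. As $t\to+\infty$, we have $\gamma(t)\to p$, and $P(\gamma(t))/t\to-1$ by \eqref{eq:sandwich}. Each $v\in\mathcal F$ satisfies $v(\gamma(t))\le MP(\gamma(t))$ for large $t$, so $v(\gamma(\zeta))\le-M\Re\zeta$ by Lemma \ref{lem:PL}. Therefore $u_M(\gamma(t))\le-Mt$. With \eqref{eq:uM}, this gives $\sup u_M/P=M$.
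\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:3}\textup{(ii)}]
Nontangential regions lie in admissible ones, so $u$ satisfies \eqref{eq:family} and $u\le P$. For the reverse inequality, choose $M$ with $u\ge MP$, and put $\beta=\tau+A$, so that $\Re\beta\ge|P|$. Fix $\eps>0$ and $N>1$. For large $T$ consider
\[
 D=\{z\in\Omega:P>-T,\ |\beta|<NT\},\qquad v=(1+\eps)P-2MT\Re\frac{\beta}{\beta+NT}.
\]
The function $v$ is plurisubharmonic and $v\le(1+\eps)P$. We claim that $\liminf_{D\ni z\to x}(u-v)(z)\ge0$ for every $x\in\partial D$. Note that $x\ne p$. There are three cases.

If $x\in\partial\Omega$, then $u\to0$ at $x$, while $v<0$. If $x\in\Omega$ and $|\beta(x)|=NT$, then the real part in the definition of $v$ equals $1/2$ at $x$. So $v(x)<-MT$, whereas $u>-MT$ on $D$.

In the remaining case $P(x)=-T$ and $T\le|\beta(x)|\le NT$, so $1/(NT)\le|x_0|\lesssim1/T$. Proposition \ref{prop:kernel}(ii) gives
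\[
 \delta(x)\gtrsim T|x_0|^2\ge|x_0|/N.
\]
Such points thus lie in a region $\mathcal A_\alpha$ independent of $T$, and by \eqref{eq:slc} they tend uniformly to $p$ as $T\to\infty$. For large $T$ we therefore have $u\ge(1+\eps)P\ge v$ near $x$. This proves the claim.

Both $u$ and $v$ are bounded on $D$, and $(dd^cu)^{n+1}=0$. The comparison principle \cite{BT} gives $u\ge v$ on $D$. Letting $T\to\infty$, we obtain
\[
 u\ge(1+\eps)P-\frac{2M}{N}\Re\beta\quad\text{on }\Omega.
\]
Letting $N\to\infty$ and $\eps\to0$ gives $u\ge P$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abate, \emph{Iteration Theory of Holomorphic Maps on Taut Manifolds}, Mediterranean Press, Rende, 1989.
\bibitem{APS} M. Andersson, M. Passare and R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Birkh\"auser, Basel, 2004.
\bibitem{ABF} L. Arosio, F. Bracci and M. Fiacchi, \emph{The pluricomplex Poisson kernel for convex finite type domains}, J. Lond. Math. Soc. (2) 114 (2026), e70658; arXiv:2509.26230.
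\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem{BP} F. Bracci and G. Patrizio, \emph{Monge--Amp\`ere foliations with singularities at the boundary of strongly convex domains}, Math. Ann. 332 (2005), 499--522.
\bibitem{BPT} F. Bracci, G. Patrizio and S. Trapani, \emph{The pluricomplex Poisson kernel for strongly convex domains}, Trans. Amer. Math. Soc. 361 (2009), 979--1005.
\bibitem{BST} F. Bracci, A. Saracco and S. Trapani, \emph{The pluricomplex Poisson kernel for strongly pseudoconvex domains}, Adv. Math. 380 (2021), 107577.
\bibitem{Ce} U. Cegrell, \emph{A general Dirichlet problem for the complex Monge--Amp\`ere operator}, Ann. Polon. Math. 94 (2008), 131--147.
\bibitem{HW} X. Huang and X. Wang, \emph{Complex geodesics and complex Monge--Amp\`ere equations with boundary singularity}, Math. Ann. 382 (2022), 1825--1864.
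\bibitem{KW} \L. Kosi\'nski and T. Warszawski, \emph{Lempert theorem for strongly linearly convex domains}, Ann. Polon. Math. 107 (2013), 167--216.
\bibitem{L81} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.
\bibitem{L82} L. Lempert, \emph{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. 8 (1982), 257--261.
\bibitem{L84} L. Lempert, \emph{Intrinsic distances and holomorphic retracts}, in: Complex Analysis and Applications '81, Sofia, 1984, 341--364.
\bibitem{Ng} V. T. Nguyen, \emph{On a boundary value problem of Cegrell}, arXiv:2612.20842.
\bibitem{Pol} E. A. Poletsky, \emph{(Pluri)potential compactifications}, arXiv:1812.09277.
\bibitem{Wa} J. B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. 18 (1968), 143--148.
\bibitem{W24} X. Wang, \emph{Parameter dependence of complex geodesics and its applications}, arXiv:2104.11988.
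\bibitem{W26} X. Wang, \emph{On the pluricomplex Poisson kernel and the associated complex Monge--Amp\`ere equation}, arXiv:2609.15572.
\end{thebibliography}

\end{document}
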